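\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repsquares}{Theorem \ref{thm:squares}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\NR}{\mathbb{NR}}
\newcommand{\CS}{\mathbb{CS}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
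\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\s}{\subseteq}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\supp}{supp}

\title{How small can the first extendible cardinal be in HOD?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldberg, Osinski and Poveda showed that, under the $\HOD$ hypothesis, the first extendible cardinal is $C^{(1)}$-supercompact in $\HOD$ and may be the first strongly compact cardinal of $\HOD$. Starting from one extendible cardinal, we obtain a model of the latter configuration in which the first extendible is neither $C^{(2)}$-supercompact nor cardinal-correct extendible in $\HOD$. Thus their lower bound is optimal in the $C^{(n)}$-supercompact hierarchy, and a conjecture of Goldberg and Poveda is true. We also show, for every $n\geq1$, that the first $C^{(n)}$-extendible cardinal need not be $C^{(n+1)}$-supercompact, even if $V=\HOD$.
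\end{abstract}

\maketitle

\section{Introduction}

How much of the large cardinal structure of the universe is visible to the definable sets? The hereditarily ordinal definable sets form an inner model, $\HOD$, which forcing can alter almost at will. For instance, a supercompact cardinal need not be weakly compact in $\HOD$ \cite{CFH}. Woodin discovered that extendible cardinals severely limit this freedom. His \emph{$\HOD$ hypothesis} asserts that arbitrarily large regular cardinals fail to be $\omega$-strongly measurable in $\HOD$, and it has the following consequence.

\begin{theorem*}[Woodin \cite{Woo}; see also \cite{GOP}]
Assume the $\HOD$ hypothesis. The first extendible cardinal is supercompact in $\HOD$, and all other extendible cardinals are extendible in $\HOD$.
\end{theorem*}

This leaves the problem of locating the first extendible cardinal $\delta$ in the large cardinal hierarchy of $\HOD$. Goldberg, Osinski and Poveda \cite[\S3]{GOP} proved three results about it.
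\begin{enumerate}
\item[(a)] It is consistent with the $\HOD$ hypothesis that $\delta$ is the first strongly compact cardinal of $\HOD$.
\item[(b)] Under the $\HOD$ hypothesis, $\delta$ is $C^{(1)}$-supercompact in $\HOD$.
\item[(c)] If $\HOD$ computes cardinals correctly, then $\delta$ is cardinal-correct extendible in $\HOD$. This is the case in their model for (a).
\end{enumerate}
They ask whether the $\HOD$ hypothesis suffices to pass cardinal-correct extendibility down to $\HOD$ \cite[Question~1]{GOP}, and Goldberg and Poveda conjecture that it does not. The later papers \cite{AKP,JKP} continue this line of work for supercompact and $\HOD$-supercompact cardinals.

Our main theorem strengthens (a) so as to show that (b) and (c) are sharp.

\begin{repmain}
Assume the $\GCH$ and let $\delta$ be the first extendible cardinal. There is a class forcing extension in which the $\GCH$ and the $\HOD$ hypothesis hold, $\delta$ is the first extendible cardinal, and $\HOD$ satisfies:
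\begin{enumerate}
\item $\delta$ is the first strongly compact cardinal, and even the first $\omega_1$-strongly compact cardinal.
\item $\delta$ is not cardinal-correct extendible.
\item $\delta$ is not $C^{(2)}$-supercompact. In fact, there is no elementary embedding $i\colon V\to N$ with $\crit(i)=\delta$, $N^{<\delta}\s N$ and $i(\delta)\in C^{(2)}$.
\end{enumerate}
\end{repmain}

The $\GCH$ can be forced while preserving extendibility \cite{Tsa18}, so this configuration is equiconsistent with one extendible cardinal. Since extendible cardinals are cardinal-correct extendible, Clause~(2) proves the conjecture of Goldberg and Poveda.

Clause~(3) rests on a separation which, to our knowledge, is new even without reference to $\HOD$. We prove it at every level.

\begin{repsquares}
Let $n\geq1$. Assume the $\GCH$ and let $\delta$ be the first $C^{(n)}$-extendible cardinal. There is a cofinality-preserving class forcing extension satisfying $\GCH+V=\HOD$ in which $\delta$ is the first $C^{(n)}$-extendible cardinal and is not $C^{(n+1)}$-supercompact.
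\end{repsquares}

Every $C^{(n)}$-extendible cardinal is $C^{(n)}$-supercompact \cite{Tsa14}, and under the $\HOD$ hypothesis it is also $C^{(n)}$-supercompact in $\HOD$ by the results of \cite[\S3.3]{GOP}. So in neither statement can $n$ be raised in the conclusion. In particular, $C^{(n)}$-supercompactness does not imply $C^{(n+1)}$-supercompactness. The corresponding result for $n=0$ is due to Hayut, Magidor and Poveda \cite{HMP}.

\smallskip

The argument of \cite{HMP} adds square sequences below $\delta$ and uses an embedding to move them above $\delta$, where they cannot exist. We borrow this plan. Full squares are of no use here, since an extendible cardinal is a limit of supercompact cardinals. We use instead partial squares which are required to exist only at cofinalities $\nu^+$ with $\nu$ sufficiently correct. These are compatible with the extendibility of $\delta$, but they fail at correct cardinals above $\delta$. The link between extendibility and correct cardinals behind this failure is due to Bagaria and Goldberg \cite{BG}. Adding squares wherever the large cardinals allow it follows Brooke-Taylor and Friedman \cite{BTF}, and meeting master conditions by density follows \cite{BT11}.

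To control $\HOD$ we prove that, after a preparation, every Easton product from a large class yields the $\HOD$ of a model where $\delta$ is extendible (Theorem~\ref{thm:realize}). The combination of a lottery preparation with a sparse Easton product is Goldberg's \cite{Gol}. Its $\GCH$-preserving version, and the device of adding an object, destroying it and coding only the object, come from \cite{GOP}, which builds on \cite{CFH}. Unlike \cite{Gol,GOP}, we lift the extendibility embeddings themselves.

Section~\ref{sec:prelim} contains the preliminaries. Theorem~\ref{thm:squares} is proved in \S\ref{sec:squares} and Theorem~\ref{thm:main} in \S\ref{sec:hod}.

\section{Preliminaries and notations}\label{sec:prelim}

Throughout, $n\geq1$ is a metatheoretic natural number and $\prec_k$ denotes $\Sigma_k$-elementarity. We write $S^\mu_\omega=\{\xi<\mu:\cf(\xi)=\omega\}$, and $\acc(c)$ for the set of limit points of $c$ below $\sup c$. A regular cardinal $\lambda$ is \emph{$\omega$-strongly measurable in $\HOD$} if, for some $\eta$ with $(2^\eta)^{\HOD}<\lambda$, no partition of $S^\lambda_\omega$ into $\eta$ stationary sets belongs to $\HOD$.

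\subsection{Large cardinals}
The class $C^{(k)}$ consists of the ordinals $\theta$ with $V_\theta\prec_kV$. Thus $C^{(1)}$ is the class of $\beth$-fixed points. If $\kappa\in C^{(k+1)}$ and $\kappa<\theta\in C^{(k)}$, then $V_\kappa\prec_{k+1}V_\theta$.

\begin{definition}[\cite{Bag,GO}]
A cardinal $\delta$ is
\begin{enumerate}
\item \emph{$C^{(n)}$-supercompact} if for all $\lambda>\delta$ there is an elementary $j\colon V\to M$ with $\crit(j)=\delta$, $M^\lambda\s M$ and $\lambda<j(\delta)\in C^{(n)}$;
\item \emph{$C^{(n)}$-extendible} if for all $\lambda>\delta$ there is an elementary $j\colon V_\lambda\to V_\eta$ with $\crit(j)=\delta$ and $\lambda<j(\delta)\in C^{(n)}$;
\item \emph{cardinal-correct extendible} if for all $\lambda>\delta$ there is an elementary $j\colon V_\lambda\to M$ with $\crit(j)=\delta$ and $j(\delta)>\lambda$, where $M$ is transitive and every cardinal of $M$ is a cardinal.
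\end{enumerate}
\end{definition}

Extendibility is the same as $C^{(1)}$-extendibility. Let $\Ext_n(\rho)$ be the formula
\begin{quote}
for every $\xi\in C^{(n)}$ above $\rho$ there are $\eta\in C^{(n)}$ and an elementary $j\colon V_\xi\to V_\eta$ with $\crit(j)=\rho$ and $j(\rho)>\xi$.
\end{quote}
Its instance for a given $\xi$ is $\Sigma_{n+1}$, and the whole formula is $\Pi_{n+2}$. A cardinal $\rho$ is $C^{(n)}$-extendible if and only if $\Ext_n(\rho)$ holds (see \cite{Tsa18} and \cite[Theorem~2.6]{Fuc}), and in that case $\rho\in C^{(n+2)}$ \cite{Bag}. We record three immediate consequences.

\begin{fact}\label{fact:ext}
Let $\delta$ be $C^{(n)}$-extendible.
\begin{enumerate}
\item There is a proper class of inaccessible cardinals in $C^{(n)}$. For each such $\gamma>\delta$ there is an elementary $j\colon V_\gamma\to V_{\gamma'}$ with $\crit(j)=\delta$ and $j(\delta)>\gamma$, where $j(\delta)$ and $\gamma'$ are inaccessible members of $C^{(n)}$.
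\item If $\delta<\kappa\in C^{(n+1)}$, then $V_\kappa\models\Ext_n(\delta)$.
\item If $\delta$ is the first $C^{(n)}$-extendible cardinal, then $V_\delta\models\neg\exists\rho\,\Ext_n(\rho)$.
\end{enumerate}
\end{fact}

We also use that if $\rho$ is $\omega_1$-strongly compact and $\mu>\rho$ is regular, then every stationary subset of $S^\mu_\omega$ reflects \cite{BM}.

\subsection{Correct cardinals}

\begin{lemma}\label{lem:club}
If $\theta\in C^{(n+1)}$ and $\cf(\theta)>\omega$, then $C^{(n+1)}\cap\theta$ is club in $\theta$.
\end{lemma}
\begin{proof}
Given $\xi<\theta$, the set $T$ of true $\Sigma_{n+1}$ statements with parameters in $V_\xi$ belongs to $V_\theta$. The assertion that $V_\eta\models T$ for some $\eta\in C^{(n)}$ above $\xi$ is true and $\Sigma_{n+1}$, so there is such an $\eta<\theta$. Repeating this $\omega$ times gives a member of $C^{(n+1)}$ in $(\xi,\theta)$. Closure is clear.
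\end{proof}

A forcing in $V_\kappa$ preserves the $\Sigma_k$-correctness of $\kappa$. We need a result in the other direction.

\begin{lemma}\label{lem:down}
Suppose $V\s W$ are models of $\mathrm{ZFC}$, and each set in $W$ lies in an intermediate extension of $V$ by a forcing $\Add(\omega,1)*\dot\bQ$, where $\dot\bQ$ is forced to be $(\omega+1)$-strategically closed. Then $(C^{(k)})^W\s(C^{(k)})^V$ for all $k\geq2$.
\end{lemma}
\begin{proof}
By \cite{Ham03}, $V$ has the $\omega_1$-cover and $\omega_1$-approximation properties in $W$. By Hamkins' definability theorem (see \cite{FHR}), the map $\xi\mapsto(V_\xi)^V$ is then $\Sigma_2$-definable in $W$ from $H(\omega_2)^V$. So if $\psi$ is $\Pi_{k-1}$, the formula ``$x\in V$ and $V\models\psi(x,a)$'' is $\Sigma_k$ over $W$ in this parameter. Let $\nu\in(C^{(k)})^W$ and $a\in(V_\nu)^V$. If the formula has a witness $x$, then it has one of rank below $\nu$. Now apply the Tarski--Vaught test in $V$.
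\end{proof}

\subsection{Forcing}
Our reference is \cite{Cum}. Being \emph{$\mu$-closed}, \emph{$\mu$-directed-closed} or \emph{$\mu$-distributive} refers to families of size less than $\mu$. Easton support means support bounded below each inaccessible cardinal. Two posets are \emph{equivalent} if they have isomorphic Boolean completions. A poset is \emph{cone homogeneous} if any two conditions have extensions with isomorphic cones. The \emph{lottery sum} of a family of posets is their disjoint union below a new trivial condition \cite{Ham00}.

\begin{fact}[{\cite[\S\S2--3]{BT09}}]\label{fact:diamond}
Assume the $\GCH$. For each uncountable successor cardinal $\lambda$ there are two $\lambda$-directed-closed, $\lambda^+$-cc posets of size $\lambda^+$, one forcing $\diamondsuit^*_\lambda$ and the other forcing $\neg\diamondsuit^*_\lambda$. Easton iterations of these posets preserve cofinalities and the $\GCH$.
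\end{fact}

The truth value of $\diamondsuit^*_\lambda$ is not changed by $\lambda^+$-distributive forcing. Nor is it changed by forcing of size less than $\lambda$: in one direction one guesses names, and in the other one collects all possible values of the guesses.

\begin{fact}[{see \cite[\S6]{Cum} and \cite[\S2.3]{GOP}}]\label{fact:NR}
Let $\mu>\omega_1$ be a successor cardinal with $\mu^{<\mu}=\mu$. The poset $\NR_\mu$, which adds a non-reflecting stationary set $\dot S\s S^\mu_\omega$ by initial segments, is $\mu$-distributive and has size $\mu$. Let $\dot\CS_\mu$ name the poset of closed bounded subsets of $\mu\setminus\dot S$, ordered by end-extension. Then $\dot\CS_\mu$ is forced to be cone homogeneous, and $\NR_\mu*\dot\CS_\mu$ is equivalent to $\Add(\mu,1)$.
\end{fact}

\section{Extendibility and $C^{(n)}$-supercompactness}\label{sec:squares}

\subsection{An obstruction to correct targets}

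\begin{definition}
Let $\kappa$ be a singular cardinal and $A$ a set of uncountable regular cardinals. The principle $\square^A_\kappa$ asserts that there is a sequence $\langle c_\alpha:\alpha\in T\rangle$ such that:
\begin{enumerate}
\item $T\s\kappa^+$ is a set of limit ordinals containing all $\alpha<\kappa^+$ with $\cf(\alpha)\in A$;
\item $c_\alpha$ is club in $\alpha$ and $\otp(c_\alpha)\leq\kappa$;
\item if $\beta\in\acc(c_\alpha)$, then $\beta\in T$ and $c_\beta=c_\alpha\cap\beta$.
\end{enumerate}
\end{definition}

The principle gets stronger as $A$ grows. For $\theta\in C^{(1)}$ put
\[A_\theta=\{\nu^+:\nu<\theta,\ \cf(\nu)=\omega\text{ and }V_\nu\prec_{n+1}V_\theta\}.\]
If $\theta\in C^{(n+1)}$, the last requirement just says that $\nu\in C^{(n+1)}$.

\begin{lemma}\label{lem:failure}
Let $\delta$ be $C^{(n)}$-extendible. If $\delta<\kappa\in C^{(n+1)}$ and $\cf(\kappa)=\omega$, then $\square^{A_\delta}_\kappa$ fails.
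\end{lemma}
\begin{proof}
Suppose $\vec c=\langle c_\alpha:\alpha\in T\rangle$ is a witness, and take $j\colon V_\gamma\to V_{\gamma'}$ as in Fact~\ref{fact:ext}(1) with $\gamma>\kappa$. Since $j(\delta)\in C^{(n)}$, we have $V_\kappa\prec_{n+1}V_{j(\delta)}$, and so $\kappa^+\in A_{j(\delta)}=j(A_\delta)$. The ordinal $\rho=\sup j[\kappa^+]$ is less than $j(\kappa^+)$ and has cofinality $\kappa^+$. Hence $c=j(\vec c\,)_\rho$ is defined.

As $j$ is continuous at points of cofinality $\omega$, the set $B=\{\alpha<\kappa^+:j(\alpha)\in\acc(c)\}$ is unbounded in $\kappa^+$. For $\alpha\in B$ we have $\alpha\in T$ and $j(c_\alpha)=c\cap j(\alpha)$. If $\alpha<\beta$ are in $B$, then $j(\alpha)\in\acc(j(c_\beta))$, so $c_\alpha$ is a proper initial segment of $c_\beta$. Thus $\alpha\mapsto\otp(c_\alpha)$ injects $B$ into $\kappa+1$, which is impossible.
\end{proof}

The next lemma is stated for two models so that it applies to $\HOD$.

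\begin{lemma}\label{lem:obstruction}
Let $\delta$ be $C^{(n)}$-extendible in $W$, where $W$ is either $H$ or an extension of $H$ by a forcing of size $\delta$. Suppose $A\in H$ is a set of uncountable $W$-regular cardinals below $\delta$ such that:
\begin{enumerate}
\item $(A_\delta)^W\s A$;
\item for each $\tau\in A$, $H$ and $W$ have the same ordinals of cofinality $\tau$;
\item in $H$ there is a club $C\s\delta$ such that $\kappa^\omega=\kappa^+$ and $\square^A_\kappa$ hold for all $\kappa\in C$ of cofinality $\omega$.
\end{enumerate}
Then $H$ satisfies that there is no elementary $i\colon V\to N$ with $\crit(i)=\delta$, $N^{<\delta}\s N$ and $i(\delta)\in C^{(n+1)}$.
\end{lemma}
\begin{proof}
Work in $H$ and suppose $i$ is such an embedding. Since $i(\delta)$ is regular in $N$, it has uncountable cofinality. By Lemma~\ref{lem:club} there is $\kappa\in i(C)\cap C^{(n+1)}$ above $\delta$ with $\cf(\kappa)=\omega$. Then $\cf^N(\kappa)=\omega$, so $N$ satisfies $\kappa^\omega=\kappa^+$ and $\square^{i(A)}_\kappa$.

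As $[\kappa]^\omega\s N$ and $\kappa^\omega>\kappa$, it follows that $(\kappa^+)^N=\kappa^+$. Moreover $A\s i(A)$, and by the closure of $N$ an ordinal of cofinality $\tau\in A$ has cofinality $\tau$ in $N$. So the sequence from $N$ witnesses $\square^A_\kappa$ in $H$. By (2) it also witnesses $\square^A_\kappa$ in $W$, where $\kappa^+$ is unchanged and $\kappa$ is still $\Sigma_{n+1}$-correct. By (1), this contradicts Lemma~\ref{lem:failure} in $W$.
\end{proof}

\subsection{The first $C^{(n)}$-extendible may not be $C^{(n+1)}$-supercompact}

Let $\Sq(\kappa,A)$ be the natural poset for adding a $\square^A_\kappa$-sequence. A condition consists of an ordinal $\zeta<\kappa^+$, its \emph{top}, and a sequence which satisfies the three requirements for the ordinals ${\leq}\,\zeta$. The order is end-extension.

Like the usual square forcing, this poset is $(\kappa+1)$-strategically closed. The even player raises the top at each move, and at limit stages assigns to the new top the set of the tops of her earlier moves. It follows that conditions can be extended to have arbitrarily high tops. Under the $\GCH$ the poset has size $\kappa^+$. We will use the following observation.
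\begin{itemize}
\item[$(*)$] Let $X$ be a directed set of at most $\kappa$ conditions, and let $\rho$ be the supremum of their tops. If $\rho$ is attained, or if $\cf(\rho)\notin A$, then $X$ has a lower bound.
\end{itemize}
Indeed, $X$ is a chain. If $\rho$ is not attained, we take the union, with top $\rho$, and assign no club to $\rho$.

\begin{theorem}\label{thm:squares}
Assume the $\GCH$ and let $\delta$ be the first $C^{(n)}$-extendible cardinal. There is a cofinality-preserving class forcing extension satisfying $\GCH+V=\HOD$ in which $\delta$ is the first $C^{(n)}$-extendible cardinal and
\begin{equation}\tag{$\dagger$}\label{dagger}
\text{$\square^{A_\delta}_\kappa$ holds for all $\kappa$ of cofinality $\omega$ in some club subset of $\delta$.}
\end{equation}
In this extension $\delta$ is not $C^{(n+1)}$-supercompact.
\end{theorem}

\begin{proof}
Let
\[S=\{\kappa\in C^{(1)}:\cf(\kappa)=\omega\text{ and }V_\kappa\models\neg\exists\rho\,\Ext_n(\rho)\}.\]
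The class $S$ and the sets $A_\kappa$ are computed in $V$. Let $\bS$ be the Easton iteration which forces with
\begin{itemize}
\item $\Add(\omega,1)$ at stage $0$;
\item $\Sq(\kappa,A_\kappa)$ at each stage $\kappa\in S$;
\item the lottery sum of the two posets of Fact~\ref{fact:diamond} at each stage $\lambda=\kappa^{++}$ with $\kappa\in C^{(1)}$.
\end{itemize}
Let $G\s\bS$ be generic. For each regular $\tau$, the iteration factors as a $\tau^+$-cc forcing followed by a $(\tau+1)$-strategically closed one. The usual arguments show that $\mathrm{ZFC}$, cofinalities and the $\GCH$ are preserved, and that $V[G]_\alpha=V_\alpha[G_\alpha]$ for inaccessible $\alpha$. By density, every set of ordinals in $V[G]$ is coded by the truth values of $\diamondsuit^*_{\kappa^{++}}$ along an interval of $\beth$-fixed points $\kappa$. Hence $V[G]\models V=\HOD$.

The definition of $\bS$ is local: for inaccessible $\gamma$, its initial segments below $\gamma$ are computed correctly in $V_\gamma$. Let $\delta<\alpha<\gamma$ be inaccessible members of $C^{(n)}$, and let $j\colon V_\gamma\to V_{\gamma'}$ be as in Fact~\ref{fact:ext}(1). Then $j(\bS_\alpha)=\bS_{j(\alpha)}$.

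\begin{claim}\label{claim:master}
There is $m\in\bS_{j(\alpha)}$, with support contained in $[j(\delta),j(\alpha))$, which forces $j[\dot G_\alpha]\s\dot G_{j(\alpha)}$.
\end{claim}
\begin{proof}[Proof of claim]
We define $m\res\mu$ by recursion on $\mu\in[j(\delta),j(\alpha)]$ so that
\[p^\frown(m\res\mu)\leq j(p)\res\mu\quad\text{for all }p\in\bS_\alpha.\]
The support of $m$ will be contained in $\bigcup_{p\in\bS_\alpha}\supp(j(p))\setminus j(\delta)$. This is an Easton set because $|\bS_\alpha|=\alpha<j(\delta)$. The requirement holds at $\mu=j(\delta)$, since $j(p)\res j(\delta)=p\res\delta$, and it passes through limit stages.

For the successor step, let $G_\mu$ be any generic containing $m\res\mu$. Then $j(p)\res\mu\in G_\mu$ for all $p\in G_\alpha$. Therefore
\[X=\{j(p)(\mu)^{G_\mu}:p\in G_\alpha\}\]
is a directed subset of the iterand at $\mu$, of size at most $\alpha<\mu$. It suffices to show that $X$ has a lower bound, and then to let $m(\mu)$ name one. This is clear unless $\mu\in S$.

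So let $\mu\in S$, and let $\rho$ be the supremum of the tops of the members of $X$. If there is no lower bound, then by $(*)$ the supremum is not attained and
\[\cf(\rho)=\nu^+,\quad\text{where }\cf(\nu)=\omega\text{ and }V_\nu\prec_{n+1}V_\mu.\]
Let $\kappa$ be least with $j(\kappa)\geq\mu$. Then $\delta<\kappa\leq\alpha$.

\smallskip
\underline{Case 1:} $j(\kappa)=\mu$. Then $\kappa\in S$, and $j$ lifts to $V_\gamma[G_\kappa]\to V_{\gamma'}[G_\mu]$. The set $X$ is the pointwise image of the generic for $\Sq(\kappa,A_\kappa)$. Hence $\rho=\sup j[\kappa^+]$, so $\nu=\kappa$ and $V_\kappa\prec_{n+1}V_{j(\kappa)}$.

Suppose $\delta<\xi<\kappa$ and $V_\kappa\models\xi\in C^{(n)}$. Then $V_{j(\kappa)}\models j(\xi)\in C^{(n)}$, and so $j\res V_\xi$ witnesses in $V_{j(\kappa)}$ the instance of $\Ext_n(\delta)$ for $\xi$. This instance is $\Sigma_{n+1}$, so it holds in $V_\kappa$. Thus $V_\kappa\models\Ext_n(\delta)$, contrary to $\kappa\in S$.

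\smallskip
\underline{Case 2:} $j(\kappa)>\mu$. Then $\kappa$ is a limit ordinal at which $j$ is discontinuous, so $\cf(\kappa)\geq\delta$. Since $\mu\in j(S\cap\kappa)$, the set $S\cap\kappa$ is unbounded in $\kappa$. So $\kappa\in C^{(1)}$ and $|\bS_\kappa|\leq\kappa^+$. The coordinate $j(p)(\mu)$ depends only on $p\res\kappa$, and hence $\nu^+\leq|X|\leq\kappa^+$. As $\cf(\nu)=\omega<\cf(\kappa)$, it follows that $\nu^+<\kappa$.

Choose $p_i\in G_\kappa$ for $i<\nu^+$ so that the tops of the conditions $j(p_i)(\mu)^{G_\mu}$ are cofinal in $\rho$. Fix $\xi\in(\nu^+,\kappa)$. The parts of the iteration on $[\xi,\mu)$ and on $[\xi,\kappa)$ are $(\nu^++1)$-strategically closed in $V[G_\xi]$. By the first of these facts, $\langle p_i:i<\nu^+\rangle\in V[G_\xi]$. By the second, densely many conditions in the part on $[\xi,\kappa)$ have the property that, for each $i$, they either extend $p_i\res[\xi,\kappa)$ or are incompatible with it.

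By genericity we obtain $q\in G_\kappa$ such that for each $i$ there is $s\in G_\xi$ with $s^\frown q\res[\xi,\kappa)\leq p_i$. The condition $s^\frown q\res[\xi,\kappa)$ is in $G_\kappa$. Since $j(\xi)<\mu$, its image under $j$ agrees with $j(q)$ at $\mu$. Thus $j(q)(\mu)^{G_\mu}$ is a member of $X$ which extends every $j(p_i)(\mu)^{G_\mu}$. So $\rho$ is attained, a contradiction.
\end{proof}

\begin{claim}\label{claim:correct}
Every inaccessible $\theta\in C^{(n)}$ is $\Sigma_n$-correct in $V[G]$.
\end{claim}
\begin{proof}[Proof of claim]
This is clear for $n=1$. Let $n\geq2$, so that $\theta$ is a limit of inaccessibles. A $\Sigma_2$ statement holds in $V[G]$ if and only if, for some inaccessible $\xi$, a condition in $G_\xi$ forces over $\bS_\xi$ that it holds in $V_\xi[\dot G_\xi]$. Starting from this and inducting on complexity, we find for each $\Sigma_n$ formula $\varphi$ a $\Sigma_n$ relation $R$, closed under strengthening conditions, such that
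\[V[G]\models\varphi(\dot a^G)\iff\exists p\in G\ R(p,\dot a).\]
The same definition over $V_\theta$ works for $V_\theta[G_\theta]$, and it defines $R\cap V_\theta$.

Suppose $\dot a\in V_\theta$ and $R(p,\dot a)$ holds with $p\in G$. Every $q\leq p\res\theta$ in $\bS_\theta$ is compatible with $p$, so it has an extension $r$ with $R(r,\dot a)$. By the correctness of $\theta$, we can take $r\in\bS_\theta$. By genericity, such an $r$ lies in $G_\theta$. So $\varphi(\dot a^G)$ holds in $V[G]$ if and only if it holds in $V_\theta[G_\theta]=V[G]_\theta$.
\end{proof}

The condition $m$ of Claim~\ref{claim:master} is compatible with every member of $\bS_\alpha$. By density, there are therefore unboundedly many $\alpha$ for which some $j$ as above lifts to $V_\gamma[G_\alpha]\to V_{\gamma'}[G_{j(\alpha)}]$. The lift restricts to an elementary embedding $V[G]_\alpha\to V[G]_{j(\alpha)}$, and both $\alpha$ and $j(\alpha)$ are $\Sigma_n$-correct in $V[G]$ by Claim~\ref{claim:correct}. Restricting these embeddings further gives $\Ext_n(\delta)$ in $V[G]$.

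If $\kappa<\delta$ has cofinality $\omega$ and $V_\kappa\prec V_\delta$, then $\kappa\in S$ by Fact~\ref{fact:ext}(3), and $A_\kappa=A_\delta\cap\kappa$. So $V[G]$ satisfies $\square^A_\kappa$ for $A=(A_\delta)^V$. By Lemma~\ref{lem:down}, $(A_\delta)^{V[G]}\s A$. This proves \eqref{dagger}.

Finally, work in $V[G]$. Lemma~\ref{lem:obstruction} with $H=W$ shows that $\delta$ is not $C^{(n+1)}$-supercompact. If $\rho<\delta$ were $C^{(n)}$-extendible, then $A_\rho\s A_\delta$. By Lemma~\ref{lem:club} and \eqref{dagger}, $\square^{A_\rho}_\kappa$ would hold at some $\kappa\in C^{(n+1)}\cap(\rho,\delta)$ of cofinality $\omega$. This contradicts Lemma~\ref{lem:failure}.
\end{proof}

\section{The first extendible cardinal in HOD}\label{sec:hod}

From now on $n=1$, the ground model $V$ satisfies the $\GCH$, and $\delta$ is its first extendible cardinal. The following objects are always computed in $V$:
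\begin{itemize}
\item the class $C^{(2)}$ and, for $\kappa\in C^{(2)}$, its next element $\kappa^*$;
\item the club $C=\{\kappa<\delta:V_\kappa\prec V_\delta\}$, which is contained in $C^{(2)}$;
\item the set $\Sigma$ of successor points of $C$.
\end{itemize}

\subsection{The preparation}

Let $\bK$ be the Easton iteration which forces with $\Add(\omega,1)$ at stage $0$ and, at each stage $\kappa\in C^{(2)}$, with the lottery sum of all $\kappa^{++}$-directed-closed posets of rank below $\kappa^*$ that force the $\GCH$. Let $K\s\bK$ be generic.

\begin{lemma}\label{lem:prep}
$V[K]$ satisfies $\mathrm{ZFC}+\GCH$, and $\delta$ is inaccessible in $V[K]$. Moreover:
\begin{enumerate}
\item If $\kappa\in C^{(2)}$, then $V[K_\kappa]\models\GCH$, $\kappa$ is a $\beth$-fixed point in $V[K]$, and $V$ and $V[K]$ have the same ordinals of cofinality $(\kappa^+)^V$. They also have the same ordinals of cofinality $\omega$.
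\item If $W$ is an extension of $V[K]$ by a forcing of size $\delta$, then $V[K]\s\HOD^W$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\kappa\in C^{(2)}$, the part of $\bK$ from stage $\kappa$ on is $\kappa^{++}$-directed-closed. Hence $\mathrm{ZFC}$ is preserved, and it is enough to examine $\bK_\kappa$. If $\kappa$ is not a limit point of $C^{(2)}$, then $\bK_\kappa$ has size less than $\kappa$ below a dense set of conditions, and it forces the $\GCH$ by the choice of its last iterand.

If $\kappa$ is a limit point, then $\bK_\kappa$ has size $\kappa$ or $\kappa^+$, according as $\kappa$ is regular or singular. Every sequence of ordinals of length less than $\kappa$ is added by a proper initial segment. So $\kappa$ remains a $\beth$-fixed point, it remains regular if it was regular, and $\kappa^+$ is not collapsed. In the singular case we also get $2^\kappa=\kappa^{\cf(\kappa)}=\kappa^+$. The remaining instances of the $\GCH$ follow by induction and by counting names. After stage $0$ no $\omega$-sequences are added. This proves (1).

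For (2), let $x\s\xi$ be in $V[K]$, and let $\kappa\in C^{(2)}$ be above $\delta$ and $\xi$ with $x\in V[K_\kappa]$. By Fact~\ref{fact:diamond}, one of the options at stage $\kappa$ forces that, for $i<\xi$, $\diamondsuit^*$ holds at $\kappa^{+(\omega\cdot i+2)}$ if and only if $i\in x$. By density this option is chosen for some $\kappa$. The coding survives the later stages and any forcing of size $\delta$.
\end{proof}

\subsection{Realizing an Easton product as HOD}

\begin{definition}
Work in $V[K]$, and put $\mu_\kappa=\kappa^{++}$ for $\kappa\in\Sigma$. A \emph{pattern} is a sequence $\langle(\nu_\kappa,\bQ_\kappa,\dot\bT_\kappa):\kappa\in\Sigma\rangle$ such that:
\begin{enumerate}
\item $\nu_\kappa$ is regular and $\mu_\kappa\leq\nu_\kappa<\kappa^*$;
\item $\bQ_\kappa$ is a poset on a subset of $\nu_\kappa$;
\item $\dot\bT_\kappa$ is a $\bQ_\kappa$-name, of rank below $\kappa^*$, for a cone homogeneous poset;
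\item $\bQ_\kappa*\dot\bT_\kappa$ is equivalent to $\Col(\mu_\kappa,\nu_\kappa)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:realize}
Fix a pattern in $V[K]$, and let $G_0$ be $V[K]$-generic for the Easton product $\prod_{\kappa\in\Sigma}\bQ_\kappa$. There is an extension $W$ of $V[K][G_0]$ by a forcing of size $\delta$ such that:
\begin{enumerate}
\item $W$ is an extension of $V[K]$ by a $\sigma$-closed forcing and satisfies the $\GCH$. The $V[K]$-regular cardinals in $(\mu_\kappa,\nu_\kappa]$ have cofinality $\mu_\kappa$ in $W$, for each $\kappa\in\Sigma$, and all other $V[K]$-regular cardinals remain regular.
\item $\HOD^W=V[K][G_0]$, and the $\HOD$ hypothesis holds in $W$.
\item $\delta$ is extendible in $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in $V[K]$. For $\kappa\in\Sigma$ and $a\in\bQ_\kappa$ let $\lambda^\kappa_a=\nu_\kappa^{+(2\cdot a+2)}$, and let $\bC_\kappa$ be the full support product $\prod_{a\in\bQ_\kappa}\Add(\lambda^\kappa_a,1)$. If $g\s\bQ_\kappa$ is generic, let $\bC_\kappa\res g=\{q\res g:q\in\bC_\kappa\}$. This poset codes $g$ by adding a Cohen subset of $\lambda^\kappa_a$ exactly when $a\in g$. Put
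\[\bB_\kappa=\bQ_\kappa*\bigl(\dot\bT_\kappa\times(\bC_\kappa\res\dot g)\bigr),\qquad\bP=\prod_{\kappa\in\Sigma}\bB_\kappa,\]
with Easton support. Then $|\bP|=\delta$. Let $G\s\bP$ be a generic which projects to $G_0=\langle g_\kappa:\kappa\in\Sigma\rangle$, and let $W=V[K][G]$.

\begin{claim}\label{claim:tail}
For each $\xi<\delta$, the part of $\bP$ above $\xi$ is equivalent to a $|\xi|^{++}$-directed-closed poset and forces the $\GCH$. Clause~(1) holds.
\end{claim}
\begin{proof}[Proof of claim]
View $\bB_\kappa$ as $(\bQ_\kappa*\dot\bT_\kappa)*(\bC_\kappa\res\dot g)$. The first step is equivalent to $\Col(\mu_\kappa,\nu_\kappa)$, so it adds no sequences of length less than $\mu_\kappa$. After this step, any directed subset of $\bC_\kappa\res g$ of size less than $\mu_\kappa$ therefore has the form $\{q_i\res g:i<\tau\}$ with $\langle q_i:i<\tau\rangle\in V[K]$. Let $q(a)=\bigcup_iq_i(a)$ when this is a function, and $q(a)=\emptyset$ otherwise. Then $q\res g$ is a lower bound. So $\bB_\kappa$ is equivalent to a $\mu_\kappa$-directed-closed poset, and the closure assertions follow.

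The forcing $\bP$ is a projection of
\[\bP^+=\prod_{\kappa\in\Sigma}\bigl((\bQ_\kappa*\dot\bT_\kappa)\times\bC_\kappa\bigr),\]
and we may assume that $G$ is induced by a generic $G^+\s\bP^+$. Up to equivalence, $\bP^+$ is an Easton product of the collapses $\Col(\mu_\kappa,\nu_\kappa)$ and the Cohen posets $\Add(\lambda^\kappa_a,1)$. By Easton's lemma it preserves the $\GCH$ and changes cofinalities exactly as described in (1). These changes already occur in $W$, which contains the generics for the collapses. So $W$ has the same cofinalities as $V[K][G^+]$ and inherits the $\GCH$. The same argument applies to the part of $\bP$ above $\xi$.
\end{proof}

\begin{claim}
Clause~(2) holds.
\end{claim}
\begin{proof}[Proof of claim]
By Lemma~\ref{lem:prep}, $V[K]\s\HOD^W$. Call a subset of $\lambda$ \emph{fresh} if it is not in $V[K]$ but all its proper initial segments are. If $a\in g_\kappa$, then $W$ contains a fresh subset of $\lambda=\lambda^\kappa_a$.

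If $a\notin g_\kappa$, then $W$ is contained in the extension by $\bP^+$ with the coordinate $\Add(\lambda,1)$ deleted. That forcing is equivalent to the product of a poset of size less than $\lambda$ and a $\lambda^+$-closed poset. By Easton's lemma, all its new subsets of $\lambda$ come from the small factor, and so none of them is fresh. Thus $G_0$ is definable in $W$ from parameters in $V[K]$, and $V[K][G_0]\s\HOD^W$.

For the converse we argue as in \cite[\S3.1]{GOP}. The poset $\bC_\kappa\res g$ is cone homogeneous: extend two conditions to have the same length in each coordinate, and exchange these initial segments. So the second step of $\bB_\kappa$ is forced to be cone homogeneous.

Suppose $\langle(p_\kappa,\dot s_\kappa)\rangle_\kappa\in\bP$ forces a statement $\varphi$ about ordinals. We claim that $\langle(p_\kappa,1)\rangle_\kappa$ forces $\varphi$. Otherwise, after strengthening the $p_\kappa$, some $\langle(p_\kappa,\dot t_\kappa)\rangle_\kappa$ forces $\neg\varphi$. For each $\kappa$ in the union of the two supports, choose names for extensions of $\dot s_\kappa$ and $\dot t_\kappa$ and for an isomorphism between their cones. These induce an isomorphism between a cone of $\bP$ forcing $\varphi$ and a cone forcing $\neg\varphi$, which is impossible. Hence every ordinal definable set of ordinals of $W$ lies in $V[K][G_0]$.

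Finally, $W$ is a set forcing extension of $\HOD^W$ with the same $\omega$-sequences. For all large regular $\lambda$, a partition of $S^\lambda_\omega$ into $\lambda$ stationary sets in $\HOD^W$ remains such a partition in $W$. So the $\HOD$ hypothesis holds.
\end{proof}

It remains to prove (3). We use a density argument in $\bK$. By closure, the pattern belongs to $V[K_\delta]$. Let $\dot\bP$ be a $\bK_\delta$-name for $\bP$, and let $r\in\bK$ be any condition such that $r\res\delta$ forces that $\dot\bP$ comes from a pattern. Let $\alpha>\delta$ be any limit point of $C^{(2)}$ with $r\in\bK_\alpha$. It suffices to find an extension of $r$ forcing that, after forcing with $\dot\bP$, there is an elementary $j\colon W_\alpha\to W_\beta$ with $\crit(j)=\delta$ and $j(\delta)>\alpha$.

Let $\gamma$ be the first inaccessible above $\alpha$ in $V$. Since $\alpha^*\in C^{(2)}$, there is in $V$ an embedding $j\colon V_\gamma\to V_{\gamma'}$ as in Fact~\ref{fact:ext}(1) with $\gamma'<\alpha^*$. Put $\beta=j(\alpha)$ and $\bK'=j(\bK_\alpha)$. Then $\bK'$ is the iteration of length $\beta$ defined like $\bK$, with $\{\kappa<\beta:V_\kappa\prec_2V_\beta\}$ in place of $C^{(2)}$. As $V_\alpha\prec_2V_\beta$, this set agrees with $C^{(2)}$ below $\alpha$. Therefore $\bK'_\alpha=\bK_\alpha$.

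\begin{claim}\label{claim:gap}
$j(\Sigma)\cap[\delta,\alpha]=\emptyset$.
\end{claim}
\begin{proof}[Proof of claim]
The ordinal $\delta$ is a limit point of $j(C)$, so $\delta\notin j(\Sigma)$. Suppose $\kappa\in j(C)\cap(\delta,\alpha]$. Then $V_\kappa\prec V_{j(\delta)}$ and $V_\alpha\prec_2V_{j(\delta)}$, so $\kappa\in C^{(2)}$. By Fact~\ref{fact:ext}(2), $V_\kappa\models\Ext_1(\delta)$. But $V_\kappa$ is elementarily equivalent to $V_\delta$, contradicting Fact~\ref{fact:ext}(3).
\end{proof}

Now let $K_\alpha$ be any generic containing $r$, and work in $V[K_\alpha]$. Note that $j(r\res\delta)=r\res\delta$. Let $\dot\bU$ name the part of $j(\dot\bP)$ on the coordinates $j(\Sigma)\setminus\delta$, and put
\[\bR=\bK'_{[\alpha,\beta)}*\dot\bU.\]
The first step is $\alpha^{++}$-directed-closed, and it forces the $\GCH$ by Lemma~\ref{lem:prep}(1) and elementarity. By Claims~\ref{claim:tail} and~\ref{claim:gap} and elementarity, the second step is equivalent to an $\alpha^{++}$-directed-closed poset and forces the $\GCH$. Also $\bR$ has rank below $\gamma'<\alpha^*$. So $\bR$ is equivalent to one of the options in the lottery of $\bK$ at stage $\alpha$.

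For $p\in K_\alpha$ we have $j(p)\res j(\delta)=p\res\delta\in K_\delta$. Hence, after forcing with $\bK'_{[\alpha,j(\delta))}$, the set $\{j(p)\res[j(\delta),\beta):p\in K_\alpha\}$ is a directed subset of $\bK'_{[j(\delta),\beta)}$. It has size at most $\alpha^+$, and this poset is $j(\delta)$-directed-closed, so it has a lower bound. Consequently some $m\in\bR$ forces that $j[K_\alpha]$ is contained in the generic for $\bK'$.

Extend $r$ at stage $\alpha$ so as to choose the option $\bR$ and the condition $m$. Suppose $K$ contains this extension. Then $V[K_{\alpha+1}]=V[K'][U]$, where $K'\s\bK'$ is generic over $V$ and $U\s\bU$ is generic over $V[K']$. The embedding lifts to
\[j\colon V_\gamma[K_\alpha]\to V_{\gamma'}[K'],\qquad\text{with }j(\bP)=\bP\times\bU.\]
Let $G\s\bP$ be any generic over $V[K]$, and let $W=V[K][G]$. Then $G\times U$ is generic over $V[K']$. Conditions in $\bP$ have bounded support, so $j[G]\s G\times U$. Thus $j$ lifts again, inside $W$, to
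\[j\colon V_\gamma[K_\alpha][G]\to V_{\gamma'}[K'][G\times U].\]
The stages of $\bK$ from $\alpha$ on add no sets of rank below $\alpha$, and the stages after $\alpha$ add no sets of rank below $\alpha^*$. As $\bP$ has size $\delta$, the sets of rank below $\alpha$ in the domain form $W_\alpha$, and the sets of rank below $\beta$ in the target form $W_\beta$. So $j\res W_\alpha\colon W_\alpha\to W_\beta$ is the required embedding.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Assume the $\GCH$ and let $\delta$ be the first extendible cardinal. There is a class forcing extension in which the $\GCH$ and the $\HOD$ hypothesis hold, $\delta$ is the first extendible cardinal, and $\HOD$ satisfies:
\begin{enumerate}
\item $\delta$ is the first strongly compact cardinal, and even the first $\omega_1$-strongly compact cardinal.
\item $\delta$ is not cardinal-correct extendible.
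\item There is no elementary $i\colon V\to N$ with $\crit(i)=\delta$, $N^{<\delta}\s N$ and $i(\delta)\in C^{(2)}$. In particular, $\delta$ is not $C^{(2)}$-supercompact.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:squares} for $n=1$, we may assume that $V$ satisfies \eqref{dagger}. In $V[K]$, for $\kappa\in\Sigma$ and $\mu=\mu_\kappa$, let
\[\nu_\kappa=\mu^{++},\qquad\bQ_\kappa=\NR_\mu\times\Add(\mu,\mu^{++}),\qquad\dot\bT_\kappa=\dot\CS_\mu\times\Col(\mu,\mu^{++}).\]
By Fact~\ref{fact:NR}, $\bQ_\kappa*\dot\bT_\kappa$ is equivalent to $\Add(\mu,\mu^{++})\times\Col(\mu,\mu^{++})$. This is a $\mu$-closed poset of size $\mu^{++}$ which collapses $\mu^{++}$ to $\mu$, so it is equivalent to $\Col(\mu,\mu^{++})$ \cite[\S14]{Cum}. After identifying $\bQ_\kappa$ with a poset on $\nu_\kappa$, we have a pattern. Let $W$ be given by Theorem~\ref{thm:realize}, and put $H=\HOD^W=V[K][G_0]$. In $W$ the $\GCH$ and the $\HOD$ hypothesis hold, and $\delta$ is extendible.

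Fix $\kappa\in\Sigma$ and $\mu=\mu_\kappa$. We can obtain $H$ from $V[K]$ by forcing with the coordinates above $\kappa$, then with $\Add(\mu,\mu^{++})$, then with $\NR_\mu$, and last with the coordinates below $\kappa$. The first step is $\kappa^*$-distributive, being a projection of a $\kappa^*$-closed forcing. The next two steps are $\mu$-distributive and $\mu^+$-cc, and $\NR_\mu$ is unchanged by the steps before it. The last step has size less than $\mu$. Hence
\[H\models\text{``$2^\mu\geq\mu^{++}$ and $S^\mu_\omega$ has a non-reflecting stationary subset''.}\]

\smallskip
(1) The cardinals $\mu_\kappa$ are unbounded in $\delta$, so $H$ has no $\omega_1$-strongly compact cardinal below $\delta$. By Woodin's theorem, every extendible cardinal of $W$ is supercompact in $H$. This proves (1), and it also shows that $\delta$ is the first extendible cardinal of $W$.

\smallskip
(2) As $H$ is an extension of $V[K]$ by a forcing of size $\delta$, it satisfies $2^\lambda=\lambda^+$ for all $\lambda\geq\delta$. Work in $H$, and suppose $j\colon V_{\delta+\omega}\to M$ witnesses cardinal-correct extendibility. By elementarity, $M$ contains a cardinal $\lambda\in(\delta,j(\delta))$ and an injection from $(\lambda^{++})^M$ into $\mathcal P(\lambda)$. Since $M$ is correct about cardinals, $2^\lambda\geq\lambda^{++}$. This is a contradiction.

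\smallskip
(3) We verify the hypotheses of Lemma~\ref{lem:obstruction} for $A=(A_\delta)^V$. Let $\nu^+\in A$. Since $\nu\in C^{(2)}$, the cardinal $\nu^+$ lies in none of the intervals $[\mu_\kappa,\nu_\kappa]\s(\kappa^+,\kappa^*)$. By Lemma~\ref{lem:prep}(1) and Theorem~\ref{thm:realize}(1), $V$ and $W$ have the same ordinals of cofinality $\nu^+$, and the same ordinals of cofinality $\omega$. The intermediate model $H$ therefore agrees with both. This gives the second hypothesis.

Each set in $W$ lies in some $V[K_\alpha][G]$, which is an extension of $V$ by $\Add(\omega,1)$ followed by a $\sigma$-closed forcing. So Lemma~\ref{lem:down} yields $(A_\delta)^W\s A$, which is the first hypothesis.

Finally, let $\kappa\in C$ have cofinality $\omega$ and belong to the club given by \eqref{dagger}. Then $\kappa^+\in A$, so $\kappa^+$ is the same in $V$, $H$ and $W$. The $\square^A_\kappa$-sequence of $V$ is thus a $\square^A_\kappa$-sequence in $H$. Also $\kappa^\omega=\kappa^+$ in $H$, because this holds in $W$. This is the third hypothesis, and (3) follows.
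\end{proof}

\begin{remark}
In this model $\HOD$ computes all cardinals ${\geq}\,\delta$ correctly. So correctness above $\delta$ is not enough for result (c) of the introduction. If we use instead the pattern $\nu_\kappa=\mu_\kappa$, $\bQ_\kappa=\NR_{\mu_\kappa}$, $\dot\bT_\kappa=\dot\CS_{\mu_\kappa}$, the same proof gives Clauses (1) and (3) in a model where $\HOD$ satisfies the $\GCH$ and computes all cofinalities correctly.
\end{remark}

We do not have an exact characterization of the properties which the first extendible cardinal must retain in $\HOD$. In the models above, as in the model of \cite[\S3.1]{GOP}, the universe is a set forcing extension of its $\HOD$. This suggests the following test problem.

\begin{question}
Assume the $\HOD$ hypothesis. Must the first extendible cardinal be extendible in some set forcing extension of $\HOD$?
\end{question}

\end{document}
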